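\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hil}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\snorm}[1]{\lVert #1\rVert_{\mathrm S}}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of norm-controlled inversion]
{A Short Proof of Norm-Controlled Inversion in Measure Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

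\subjclass[2020]{Primary 43A10; Secondary 43A25, 47B49, 47B35}
\keywords{Measure algebra, Wiener algebra, norm-controlled inversion, Schur
multiplier, Toeplitz operator}

\begin{document}

\begin{abstract}
We give a short proof of Ohrysko's solution of Nikolski's inversion problem: if a
measure $\mu$ on a locally compact Abelian group satisfies $\|\mu\|\le1$ and
$|\widehat\mu|\ge\delta>1/2$, then $\mu$ is invertible and $\|\mu^{-1}\|$ is
bounded in terms of $\delta$ alone. We write $\widehat\mu(x-y)$ as a matrix of
inner products. A nearest-point argument in Hilbert space divides the rows into a
bounded number of sets, and on each set the entrywise reciprocal is given by a
geometric series. The proof yields the explicit bound
$\|\mu^{-1}\|\le q^{q^2+2}$, where $q=\lceil 6/(2\delta-1)\rceil$; the original
proof was non-effective. The corresponding theorems for Fourier algebras and
Toeplitz operators are also obtained with explicit constants.
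\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wiener's theorem and Nikolski's problem}

By a theorem of Wiener \cite{Wiener}, the class of absolutely convergent Fourier
series contains the reciprocal of each of its zero-free members. The analogous
statement for measures is false. Let $G$ be a locally compact Abelian group and
let $M(G)$ be its convolution algebra of complex regular Borel measures, with the
total variation norm and the transform
\[
  \widehat\mu(\gamma)=\int_G\overline{\gamma(s)}\,d\mu(s),
  \qquad \gamma\in\widehat G.
\]
Unless $G$ is discrete, $M(G)$ contains non-invertible measures whose transforms
are bounded away from zero, a phenomenon that goes back to Wiener and Pitt
\cite{WienerPitt}. When $G$ is discrete, the transform identifies
$M(G)=\ell^1(G)$ isometrically with the Fourier algebra $A(K)$ of the compact
group $K=\widehat G$. Wiener's theorem then holds, but it does not estimate the
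norm of the inverse.

Nikolski \cite{Nikolski} asked for which $\delta$ the conditions $\norm\mu\le1$
and $|\widehat\mu|\ge\delta$ force $\mu^{-1}$ to exist and to satisfy a bound
independent of $\mu$. He obtained the bound $(2\delta^2-1)^{-1}$ for
$\delta>1/\sqrt2$, and proved that for infinite $G$ there is no bound when
$\delta\le1/2$. Ohrysko and Wasilewski \cite{OW} established invertibility for all
$\delta>1/2$, and obtained norm estimates below $1/\sqrt2$ under additional
hypotheses. The problem was settled by Ohrysko \cite{Ohrysko}, who showed that for
each $\delta>1/2$ a single bound serves for all groups.

\subsection{The earlier proof and the present approach}

The proof in \cite{Ohrysko}, which is the only one known to us, is by
contradiction. A sequence of counterexamples in Fourier algebras is moved to one
group and given a profile decomposition. The profiles define a function on a
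limiting compact group, where Wiener's theorem is applied to a resolvent in an
auxiliary variable, and this resolvent is transported back to the original
sequence. Measures require a second, strengthened run of this argument, together
with the Glicksberg--Wik theorem on the discrete part of a measure.

We work with one measure and do not decompose it. The only property used in the
main step is that $\widehat\mu(x-y)=\ip{u_x}{v_y}$ for vectors in the unit ball
of a Hilbert space. We cover the rows of this matrix by a bounded number of sets,
on each of which it is dominated by a matrix of rank one. None of the tools in the
preceding paragraph is needed, not even Wiener's theorem. The harmonic analysis
that remains is contained in the first chapter of \cite{Rudin}.

The ingredients have precedents. Inversion around a dominant term is the method
of \cite[Lemma~1.4.3]{Nikolski}, and Lemma~\ref{lem:cap} is a Hilbert-space form
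of it. The comparison of a main part of size $\delta$ with a remainder of size
$1-\delta$ also underlies \cite{OW} and the mass gap of \cite{Ohrysko}. The link
between measures and entrywise multipliers is classical
\cite{Schur,Bennett,BF}. The induction in Lemma~\ref{lem:cover} is an
energy-increment argument, akin to the convergence proof for the perceptron
\cite{Novikoff}. Related iterations on the vectors of a factorization were used
for Boolean matrices by Balla, Hambardzumyan and Tomon \cite{BHT} and by Goh and
Hatami \cite{GH}, in work on the matrix analogue of Cohen's idempotent theorem.

\subsection{Main results and organization}

For $1/2<\delta\le1$ put
\begin{equation}
  q:=\Bigl\lceil\frac{6}{2\delta-1}\Bigr\rceil,
  \qquad
  C(\delta):=q^{q^2+2}.
  \label{eq:constant}
\end{equation}
(For $\delta>1$ the hypotheses below cannot be met.) With unspecified constants,
the following three theorems are due to Ohrysko \cite{Ohrysko}, whose lettering
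we keep. Our contribution is the proof and the explicit bounds, which answer the
first question in \cite[Section~4]{Ohrysko}.

\begin{theoremA}
Let $K$ be a compact Abelian group. If $f\in A(K)$ has norm at most one and
$|f|\ge\delta>1/2$ on $K$, then $1/f\in A(K)$ and
$\norm{1/f}_{A(K)}\le C(\delta)$.
\end{theoremA}

This is the case $G=\widehat K$ of the main theorem, which we prove directly.

\begin{theoremB}
Let $G$ be a locally compact Abelian group. If $\mu\in M(G)$ has norm at most one
and $|\widehat\mu|\ge\delta>1/2$ on $\widehat G$, then $\mu$ has an inverse in
$M(G)$, and
\[
  \norm{\mu^{-1}}_{M(G)}\le C(\delta).
\]
\end{theoremB}

For the third statement, write $W=A(\T)$, let $P_+$ be the projection of $W$ that
deletes the negative frequencies, and let $W^+$ be its range. The Toeplitz
operator with symbol $f\in W$ acts on $W^+$ by $T_fg=P_+(fg)$.

\begin{theoremC}
If $f\in W$ has norm at most one, $|f|\ge\delta>1/2$ on $\T$, and $f$ has winding
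number zero, then $T_f$ is invertible on $W^+$ and
$\norm{T_f^{-1}}\le\exp\bigl(C(\delta)^2\bigr)$.
\end{theoremC}

Subsection~\ref{sub:schur} recalls the elementary properties of Schur
multipliers. Subsection~\ref{sub:matrix} contains the main step, and
Subsection~\ref{sub:measures} deduces Theorems~A and~B. Theorem~C is proved in
Subsection~\ref{sub:toeplitz}. Section~\ref{sec:remarks} comments on the constant
and on non-Abelian groups.

\section{Explicit inversion above the threshold}

\subsection{Schur multipliers}
\label{sub:schur}

A \emph{matrix} is a complex function on a product $X\times Y$ of two sets.
\emph{All products, powers and reciprocals of matrices are taken entrywise.} The
operator norm $\opnorm m\in[0,\infty]$ of a matrix $m$ is the supremum of
$\bigl|\sum_{x,y}m(x,y)\xi(x)\eta(y)\bigr|$ over finitely supported $\xi,\eta$ of
$\ell^2$-norm at most one. The Schur multiplier norm of a matrix $F$ is
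\[
  \snorm F:=\sup\{\opnorm{Fm}:\opnorm m\le1\}.
\]
It is immediate from the definition that
\begin{equation}
  \sup|F|\le\snorm F,
  \qquad
  \snorm{FF'}\le\snorm F\snorm{F'},
  \qquad
  \Bigl\|\sum_nF_n\Bigr\|_{\mathrm S}\le\sum_n\snorm{F_n},
  \label{eq:algebra}
\end{equation}
the last for any entrywise convergent series. Deleting rows does not increase the
norm, and inserting zero rows does not change it. Hence
\begin{equation}
  \snorm F\le\sum_{i=1}^N\snorm{F|_{X_i\times Y}}
  \qquad\text{if }X=X_1\cup\dots\cup X_N.
  \label{eq:rows}
\end{equation}

We also use Schur's inequality \cite{Schur}: for vectors $u_x,v_y$ in a complex
Hilbert space,
\begin{equation}
  \bigl\|\bigl(\ip{u_x}{v_y}\bigr)_{x,y}\bigr\|_{\mathrm S}
  \le\sup_x\norm{u_x}\,\sup_y\norm{v_y}.
  \label{eq:schur}
\end{equation}
To check it, let $u_x(j),v_y(j)$ be coordinates in an orthonormal basis. If
$\opnorm m\le1$ and $\xi,\eta$ are as above, then
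\begin{multline*}
  \Bigl|\sum_{x,y}m(x,y)\ip{u_x}{v_y}\xi(x)\eta(y)\Bigr|\\
  \le\sum_j\Bigl(\sum_x|\xi(x)u_x(j)|^2\Bigr)^{1/2}
           \Bigl(\sum_y|\eta(y)v_y(j)|^2\Bigr)^{1/2},
\end{multline*}
and the Cauchy--Schwarz inequality in $j$ gives \eqref{eq:schur}. In particular,
a matrix of the form $\alpha(x)\beta(y)$ has Schur multiplier norm at most
$\sup|\alpha|\sup|\beta|$.

\subsection{Reciprocals of inner products}
\label{sub:matrix}

\begin{theorem}
\label{thm:matrix}
Let $(u_x)_{x\in X}$ and $(v_y)_{y\in Y}$ be non-empty families in the closed unit
ball of a complex Hilbert space $\Hil$, and put $F(x,y):=\ip{u_x}{v_y}$. If
$|F|\ge\delta>1/2$ on $X\times Y$, then
\[
  \snorm{1/F}\le C(\delta).
\]
\end{theorem}

Throughout the proof $q\ge6$ is the integer in \eqref{eq:constant}, and
\[
  \rho:=\frac12+\frac1q,
  \qquad
  N:=q^{q^2+1}.
\]
Thus $\delta\ge\rho+2/q$. Call a vector $z\in\Hil$ a \emph{center} if
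$|\ip z{v_y}|\ge\rho$ for every $y\in Y$. A \emph{cap} is a set of the form
\[
  \{x\in X:\re\ip{u_x}z\ge\norm z^2\},
  \qquad\text{where $z$ is a center.}
\]

\paragraph{Roadmap of the proof.}
There are two steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item On a cap, the components of the vectors along the center give a rank-one
matrix that dominates the rest of $F$. Here we use $\rho>1/2$.
\item At most $N$ caps cover $X$. Here we use the gap between $\rho$ and $\delta$.
\end{enumerate}

\begin{lemma}[The dominant term on a cap]
\label{lem:cap}
Let $E$ be a non-empty cap. On $E\times Y$ one can write
\begin{equation}
  F(x,y)=\alpha(x)\beta(y)\bigl(1+R(x,y)\bigr),
  \label{eq:factor}
\end{equation}
where $\inf|\alpha|\inf|\beta|\ge\rho$ and $\snorm R\le(1-\rho)/\rho<1$.
Consequently,
\[
  \snorm{(1/F)|_{E\times Y}}\le\frac1{2\rho-1}=\frac q2.
\]
\end{lemma}

\begin{proof}
Let $z$ be a center defining $E$; it is non-zero. Put $a:=\norm z$, $b:=\rho/a$
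and $e:=z/a$, and define
\[
  \alpha(x):=\ip{u_x}e,
  \qquad
  \beta(y):=\ip e{v_y}.
\]
The definitions of a cap and of a center give $a\le|\alpha|\le1$ on $E$ and
$b\le|\beta|\le1$ on $Y$. If $Q$ is the orthogonal projection onto $e^\perp$,
then $F(x,y)=\alpha(x)\beta(y)+\ip{Qu_x}{Qv_y}$. So \eqref{eq:factor} holds with
\begin{equation}
  R(x,y):=\frac{\ip{Qu_x}{Qv_y}}{\alpha(x)\beta(y)}.
  \label{eq:R}
\end{equation}
By Pythagoras' theorem, $\norm{Qu_x}^2\le1-a^2$ and $\norm{Qv_y}^2\le1-b^2$.
Therefore \eqref{eq:schur} yields
\[
  \snorm R\le\frac{\sqrt{(1-a^2)(1-b^2)}}{ab}
  \le\frac{1-ab}{ab}=\frac{1-\rho}\rho.
\]
Finally, $1/F=(\alpha\beta)^{-1}\sum_{n\ge0}(-R)^n$ on $E\times Y$. By
\eqref{eq:algebra}, its norm is at most
$\rho^{-1}\sum_{n\ge0}\bigl((1-\rho)/\rho\bigr)^n=1/(2\rho-1)$.
\end{proof}

\begin{lemma}[Covering by caps]
\label{lem:cover}
The set $X$ is covered by at most $N$ caps.
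\end{lemma}

\begin{proof}
We prove the following assertion by induction on $k\ge0$.
\begin{quote}
If $D\subset\Hil$ is closed and convex, and $\norm u^2>1-k/q^2$ for all $u\in D$,
then $\{x:u_x\in D\}$ is covered by at most $q^k$ caps.
\end{quote}
The lemma is the case $D=\Hil$, $k=q^2+1$.

For $k=0$ the set in question is empty. Let $k\ge1$ and $D\ne\varnothing$, and
let $z$ be the point of $D$ nearest to the origin. Then
\begin{equation}
  \re\ip{u-z}z\ge0\qquad(u\in D).
  \label{eq:nearest}
\end{equation}
If $z$ is a center, \eqref{eq:nearest} shows that one cap suffices.

Otherwise choose $y\in Y$ with $|\ip z{v_y}|<\rho$. For each $q$th root of unity
$\omega$ consider the closed convex set
\[
  D_\omega:=\{u\in D:\re\bigl(\omega\ip u{v_y}\bigr)\ge\rho+1/q\}.
\]
Every $u_x\in D$ belongs to one of these $q$ sets. Indeed,
$|\ip{u_x}{v_y}|\ge\delta$, so for a suitable $\omega$
\[
  \re\bigl(\omega\ip{u_x}{v_y}\bigr)
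  \ge\delta\cos\frac\pi q
  \ge\delta-\frac{\pi^2}{2q^2}
  \ge\delta-\frac1q
  \ge\rho+\frac1q.
\]
If $u\in D_\omega$, then $\norm{u-z}\ge|\ip u{v_y}|-|\ip z{v_y}|>1/q$, and
\eqref{eq:nearest} gives
\[
  \norm u^2\ge\norm z^2+\norm{u-z}^2>1-\frac{k-1}{q^2}.
\]
The induction hypothesis thus applies to each $D_\omega$, and at most
$q\cdot q^{k-1}$ caps are needed in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
The two lemmas and \eqref{eq:rows} give $\snorm{1/F}\le Nq/2\le C(\delta)$.
\end{proof}

\subsection{Measure algebras and Fourier algebras}
\label{sub:measures}

Let $\Gamma=\widehat G$, written additively. For a function $g$ on $\Gamma$,
denote by $[g]$ the matrix $(g(x-y))_{x,y\in\Gamma}$. For a finitely supported
function $c$ on $\Gamma$, denote by $p_c$ the trigonometric polynomial
$\sum_\gamma c(\gamma)\gamma$ on $G$.

The Bochner--Eberlein criterion \cite[Theorem~1.9.1]{Rudin} states that a
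continuous function $g$ on $\Gamma$ is the transform of a measure of norm at most
$B$ if and only if $|\sum_\gamma c(\gamma)g(\gamma)|\le B\norm{p_c}_\infty$ for
all finitely supported $c$. It has the following well-known consequence; compare
\cite{Bennett,BF}.

\begin{lemma}
\label{lem:transfer}
If $g$ is continuous on $\Gamma$ and $\snorm{[g]}\le B<\infty$, then
$g=\widehat\nu$ for some $\nu\in M(G)$ with $\norm\nu\le B$.
\end{lemma}

\begin{proof}
For finitely supported $c$, the matrix $[c]$ represents convolution by $c$ on
$\ell^2(\Gamma)$. By Plancherel's theorem for $\Gamma$ with the discrete topology,
its operator norm is the maximum modulus of the Fourier transform of $c$ on the
compact dual group. Since $G$ is dense in that group
\cite[Theorem~1.8.2]{Rudin}, we have $\opnorm{[c]}=\norm{p_c}_\infty$. Applying
this to $gc$ and to $c$, we get
\[
  \Bigl|\sum_\gamma c(\gamma)g(\gamma)\Bigr|
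  =|p_{gc}(0)|
  \le\opnorm{[g][c]}
  \le B\opnorm{[c]}
  =B\norm{p_c}_\infty.
\]
The criterion now provides $\nu$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Write $d\mu=\theta\,d|\mu|$ with $|\theta|=1$. For characters $x,y\in\Gamma$,
define elements of $\Hil=L^2(|\mu|)$ by
\begin{equation}
  u_x(s):=\overline{x(s)},
  \qquad
  v_y(s):=\overline{\theta(s)y(s)}.
  \label{eq:vectors}
\end{equation}
They have norm $\norm\mu^{1/2}\le1$, and
$\ip{u_x}{v_y}=\int_G\overline x\,y\,d\mu=\widehat\mu(x-y)$. By
Theorem~\ref{thm:matrix}, $\snorm{[1/\widehat\mu]}\le C(\delta)$. The function
$1/\widehat\mu$ is continuous, so Lemma~\ref{lem:transfer} gives $\nu\in M(G)$
with $\widehat\mu\,\widehat\nu=1$ and $\norm\nu\le C(\delta)$. As a measure is
determined by its transform, $\nu=\mu^{-1}$. This proves Theorem~B, and Theorem~A
is its special case $G=\widehat K$.
\end{proof}

\subsection{Toeplitz operators}
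\label{sub:toeplitz}

As in \cite{Ohrysko}, Theorem~C is deduced from a bound for a logarithm of the
symbol. We obtain that bound from the same caps, with the logarithmic series in
place of the geometric one. In this subsection $\T=\R/2\pi\Z$.

\begin{proposition}
\label{prop:log}
Under the hypotheses of Theorem~C, $f=e^\ell$ for some $\ell\in W$ with
$\norm\ell_W\le C(\delta)^2$.
\end{proposition}

\begin{proof}
Put $\lambda:=\log q>1$. Since its winding number is zero, $f$ has a continuous
logarithm $\ell$ on $\T$, and we may arrange that
$|\ell(0)|\le\log2+\pi\le4\lambda$. Write $f(x-y)=\ip{u_x}{v_y}$ as in
\eqref{eq:vectors}, with $G=\Z$. The map $y\mapsto v_y$ is norm-continuous by
dominated convergence.

Let $E\subset\T$ be a non-empty cap and fix $x_0\in E$. With $R$ as in
\eqref{eq:R}, the matrix $L:=\sum_{n\ge1}(-1)^{n+1}R^n/n$ on $E\times\T$ is
continuous in $y$, and
\[
  e^L=1+R,
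  \qquad
  \snorm L\le\log\frac\rho{2\rho-1}\le\lambda.
\]
For $x\in E$, the expression
\[
  \ell(x-y)-\ell(x_0-y)-L(x,y)+L(x_0,y)
\]
is continuous in $y$, and by \eqref{eq:factor} its exponential is
$\alpha(x)/\alpha(x_0)$. It is therefore independent of $y$; call it $d(x)$.
Averaging over $y$ cancels the first two terms, so $|d(x)|\le2\lambda$. Hence, on
$E\times\T$,
\begin{equation}
  \snorm{\ell(x-y)-\ell(x_0-y)}
  =\snorm{d(x)+L(x,y)-L(x_0,y)}\le4\lambda.
  \label{eq:log-cap}
\end{equation}

Taking $y=0$ and using Lemma~\ref{lem:cover}, we see that $\ell(\T)$ is covered
by $N$ closed discs of radius $4\lambda$. The projection of this connected set
onto any line is an interval of length at most $8N\lambda$. It follows that
$\norm\ell_\infty\le(8N+4)\lambda$. This also bounds the Schur multiplier norm of
$\ell(x_0-y)$, which depends only on $y$. Now \eqref{eq:log-cap} and
\eqref{eq:rows} give
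\[
  \snorm{[\ell]}\le N(8N+8)\lambda\le16N^2\log q\le N^2q^2=C(\delta)^2,
\]
and Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
We use the standard Wiener--Hopf factorization. For $a,b\in W$ one has
$\norm{T_a}\le\norm a_W$. Also $T_{ab}g-T_aT_bg=P_+\bigl(a\,(I-P_+)(bg)\bigr)$,
which vanishes for all $g\in W^+$ if $b\in W^+$ or if $a$ has no positive
frequencies. Take $\ell$ from Proposition~\ref{prop:log}, and put
$\ell_+:=P_+\ell$ and $\ell_-:=\ell-\ell_+$. Then
$T_f=T_{e^{\ell_-}}T_{e^{\ell_+}}$, and the two factors have inverses
$T_{e^{-\ell_-}}$ and $T_{e^{-\ell_+}}$. Thus
\[
  \norm{T_f^{-1}}\le e^{\norm{\ell_+}_W+\norm{\ell_-}_W}
  =e^{\norm\ell_W}\le\exp\bigl(C(\delta)^2\bigr).\qedhere
\]
\end{proof}

\section{Further remarks and questions}
\label{sec:remarks}

\begin{enumerate}
\item \textbf{The size of the constant.}
For infinite groups, Nikolski \cite{Nikolski} showed that the best constant in
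Theorem~B is at least $(2\delta-1)^{-1}$, and is infinite for $\delta\le1/2$; see
\cite[Section~3]{Ohrysko} for explicit examples at $\delta=1/2$. The range of
$\delta$ is therefore optimal. We make no such claim for $C(\delta)$: where the
explicit estimates of \cite{Nikolski,OW,Ohrysko} apply, they are far smaller. The
bound in Lemma~\ref{lem:cap} has the same order as Nikolski's lower bound, so the
whole gap comes from the number of caps. Is the best constant bounded by a power
of $(2\delta-1)^{-1}$?

\item \textbf{Non-Abelian groups.}
Theorem~\ref{thm:matrix} does not involve a group. Let $\Gamma$ be any discrete
group, and let $f$ belong to the unit ball of its Fourier--Stieltjes algebra
$B(\Gamma)$. Then $f(y^{-1}x)=\ip{\pi(x)\xi}{\pi(y)\eta}$ for a unitary
representation $\pi$ and vectors $\xi,\eta$ of norm at most one. If
$|f|\ge\delta>1/2$, the theorem bounds the Schur multiplier norm of
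$1/f(y^{-1}x)$, that is, the Herz--Schur norm of $1/f$, by $C(\delta)$. For
amenable $\Gamma$ the Herz--Schur multipliers coincide isometrically with
$B(\Gamma)$ (see \cite{BF,Bozejko}), and so $\norm{1/f}_{B(\Gamma)}\le C(\delta)$.
This gives a partial answer to the third question in
\cite[Section~4]{Ohrysko}. For non-amenable groups this argument does not
estimate the norm in $B(\Gamma)$.
\end{enumerate}

\section*{Use of artificial intelligence}
The proofs and the text of this note were produced by an AI system.

\end{document}
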